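\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cL}{{\mathbb L}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\ULS}{{\mathrm{ULST}}}
\newcommand{\SULS}{{\mathrm{SULST}}}
\newcommand{\comp}{{\mathrm{comp}}}
\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\title[ULST numbers and compactness]{Upward L\"owenheim-Skolem-Tarski numbers and compactness for logics with the equicardinality quantifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
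Gitman and Osinski proved that the upward L\"owenheim-Skolem-Tarski ($\ULS$) number of second-order logic is the least extendible cardinal, and hence is the least strong compactness cardinal of that logic. We show that this coincidence depends on only two features of second-order logic. If a regular logic can express equicardinality and countable covering, then its strong $\ULS$ number is its least strong compactness cardinal, and this cardinal is supercompact. If the logic is finitely generated, then its $\ULS$ number is the same cardinal. The main step is a theorem about elementary embeddings: when the Singular Cardinal Hypothesis holds on a tail, an embedding whose target is cardinal correct and countably closed is a supercompactness embedding.

For regular logics that are only assumed to express equicardinality, we show that the strong $\ULS$ number exists exactly when a strong compactness cardinal does. We also answer a question of Gitman and Osinski by characterizing the strong compactness cardinals of the equicardinality logic in terms of cardinal correct extendibility.
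\end{abstract}

\maketitle

\section{Introduction}

In first-order logic, the upward L\"owenheim-Skolem Theorem is a consequence of the compactness theorem. The same deduction works for stronger logics, where both statements become large cardinal axioms. This article is about the converse: when can compactness be recovered from the existence of large extensions?

A cardinal $\delta$ is a \emph{strong compactness cardinal} for a logic $\sL$ if an $\sL$-theory has a model whenever all its subsets of size less than $\delta$ do. We write $\comp(\sL)$ for the least such cardinal. The two upward principles that we compare with it are the following.

\begin{definition}[\cite{GKV}, \cite{GO}]
Let $\sL$ be a logic.
\begin{enumerate}
\item $\ULS(\sL)$ is the least cardinal $\delta$ such that every model of an $\sL$-sentence $\varphi$ of size at least $\delta$ is a substructure of arbitrarily large models of $\varphi$.
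\item $\SULS(\sL)$, the \emph{strong $\ULS$ number}, is the least cardinal $\delta$ such that every structure of size at least $\delta$ has arbitrarily large $\sL$-elementary extensions.
\end{enumerate}
\end{definition}

\noindent These cardinals need not exist. We always have
$$\ULS(\sL)\leq\SULS(\sL)\leq\comp(\sL),$$
and the existence of each implies the existence of those to its left \cite[Proposition 3.1]{GO}. Galeotti, Khomskii and V\"a\"an\"anen asked for which logics the $\ULS$ number yields compactness \cite[Question 8.3]{GKV}. For second-order logic $\cL^2$, Magidor had identified $\comp(\cL^2)$ as the least extendible cardinal \cite{Magidor}, and the three numbers turn out to agree.

\begin{theorem}[Gitman and Osinski \cite{GO}]\label{th:known}
The cardinals $\ULS(\cL^2)$, $\SULS(\cL^2)$ and $\comp(\cL^2)$ are all equal to the least extendible cardinal.
\end{theorem}

\noindent Independent proofs are due to Boney and Osinski \cite{BO} and to Hayut (see \cite{GO}), and both papers also treat the sort logics. On the other hand, the numbers can differ for the well-foundedness logic $\cL(Q^{WF})$ and for the infinitary logics $\cL_{\kappa,\kappa}$ \cite[Sections 5 and 8]{GO}.

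The proof of Theorem~\ref{th:known} uses that second-order logic recognizes the true rank initial segments of the universe. We show that much less is needed. Let $I$ be the equicardinality quantifier, and let $C$ be the quantifier asserting that every countable subset of a given set is covered by a countable member of a given family. The logic $\cL(I,C)$ is a fragment both of $\cL^2$ and of $\cL_{\omega_1,\omega_1}(I)$. Regular and finitely generated logics are defined in Section~\ref{sec:logics}.

\begin{theorem}\label{th:main}
Suppose that $\sL$ is a regular logic extending $\cL(I,C)$. If either of $\SULS(\sL)$ and $\comp(\sL)$ exists, then both exist, they are equal, and their common value is supercompact. If $\sL$ is finitely generated, then the same holds for $\ULS(\sL)$.
\end{theorem}

\noindent For instance, all three numbers agree for $\cL(I,C)$, for $\cL_{\mu^+,\mu^+}(I)$ with $\mu$ any infinite cardinal, and for every extension of these logics or of $\cL^2$ by finitely many Lindstr\"om quantifiers. Theorem~\ref{th:known} is the case $\sL=\cL^2$.

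An $\cL(I,C)$-elementary extension of $V_\alpha$ has the right cardinals and the right countable sequences, but nothing in the logic requires it to contain all of $V_\alpha$. Our main technical result, Theorem~\ref{th:closure}, says that it does so anyway. The extension can decide whether an ordinal lies in the range of the embedding by inspecting the cofinalities of an exact upper bound. Scales were applied to elementary embeddings by Zapletal \cite{Zapletal}, and to cardinal preserving embeddings by Goldberg \cite[Section 6]{GoldbergUltimate}. One step of our proof, the computation of the cofinality of $\sup j[\gamma^+]$ in the target, is close to Goldberg's work in \cite{GoldbergNote}.

Without the quantifier $C$ we obtain the following.

\begin{theorem}\label{th:mainI}
Suppose that $\sL$ is a regular logic extending $\cL(I)$.
\begin{enumerate}
\item $\SULS(\sL)$ exists if and only if $\comp(\sL)$ exists.
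\item If $\SULS(\sL)$ exists, then it is $\omega_1$-strongly compact.
\item If $\sL$ is finitely generated, then $\ULS(\sL)=\SULS(\sL)$.
\end{enumerate}
Moreover, $\delta$ is a strong compactness cardinal for $\cL(I)$ if and only if some $\kappa\leq\delta$ is cardinal correct extendible pushing up $\delta$.
\end{theorem}

\noindent The last assertion answers \cite[Question 10.6]{GO}. For $\cL(I)$, it was shown in \cite[Section 11]{GO} that the $\ULS$ number exists exactly when the strong one does, but not that they are equal or that they give rise to a strong compactness cardinal. We have not been able to decide whether $\ULS(\cL(I))=\comp(\cL(I))$. The obstacle is described in Section~\ref{sec:LI}.

\section{Abstract logics}\label{sec:logics}

We work in $\mathrm{ZFC}$ and use the notion of an abstract logic from \cite[Section 2]{GO}. In particular, languages are sets, and free variables are treated as new constants. A logic $\sL$ \emph{extends} $\sL'$ if every $\sL'$-sentence is equivalent to an $\sL$-sentence in the same language.

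We call $\sL$ \emph{regular} if it extends first-order logic and is closed under Boolean connectives, first-order quantifiers and first-order interpretations (compare \cite[Chapter II]{BF}). The last condition means the following. Suppose that $\sigma$ and $\tau$ are languages, and that we are given first-order $\sigma$-formulas for a universe and for an interpretation of each symbol of $\tau$. Then for every $\varphi\in\sL(\tau)$ there is $\varphi^*\in\sL(\sigma)$ such that, whenever the given formulas define a $\tau$-structure $B$ in a $\sigma$-structure $N$, we have $N\models\varphi^*$ if and only if $B\models\varphi$.

A \emph{Lindstr\"om quantifier} is an isomorphism-closed class $Q$ of structures in a finite relational language. Applied to formulas defining a universe and relations on it, the quantifier asserts that the resulting structure is in $Q$. We need two of them:
\begin{itemize}
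\item $Ixy\,\varphi(x)\psi(y)$ says that $\varphi$ and $\psi$ define sets of the same cardinality.
\item $Cxy\,\varphi(x)\psi(x,y)$ says that every countable set of elements satisfying $\varphi$ is contained in a countable set of the form $\{x\mid\psi(x,y)\}$.
\end{itemize}
We say that a logic is \emph{finitely generated} if it is obtained from $\cL_{\eta,\eta}$, where $\eta$ is $\omega$ or a successor cardinal, by adding finitely many Lindstr\"om quantifiers and possibly the second-order quantifiers. Such logics are regular.

For an ordinal $\rho$, let $\rho^*$ be the least $\beth$-fixed point above $\rho$. Regularity allows us to \emph{shrink the language} as follows. Suppose that $\rho$ is an infinite cardinal and that we have at most $2^\rho$-many $\tau$-structures with universes contained in $\rho$. Identify two symbols of the same kind and arity if they have the same interpretation in each of these structures. At most $2^{2^\rho}$-many symbols remain, so after renaming we get a language $\tau_0\in V_{\rho^*}$. A $\tau_0$-structure amounts to a $\tau$-structure that respects the identifications, and every $\sL(\tau)$-sentence has an $\sL(\tau_0)$-translation that agrees with it on such structures.

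\section{Embeddings and $\ULS$ numbers}\label{sec:embeddings}

In this section, we express the $\ULS$ numbers in terms of elementary embeddings. Whenever we write $j:V_\alpha\to M$, it is understood that $\alpha$ is a $\beth$-fixed point, $M$ is transitive and $j$ is elementary. The model $V_\alpha$, and hence $M$, satisfies Zermelo set theory with choice. It also satisfies that $V_\beta$ and $\aleph_\beta$ exist for every ordinal $\beta$, that every set has a rank, a cardinality and a transitive collapse, and that well-founded relations have rank functions.

Suppose that $\tau\in V_\alpha$ is a language and $B\in M$ is a $j(\tau)$-structure. We write $B^j$ for the $\tau$-structure on the same universe that interprets each $s\in\tau$ as $B$ interprets $j(s)$.

\begin{definition}\label{def:embedding}
An embedding $j:V_\alpha\to M$ is
\begin{enumerate}
\item \emph{cardinal correct} if every cardinal of $M$ is a cardinal of $V$;
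\item \emph{countably closed} if for every $\beta<\alpha$, all functions from $\omega$ to $j(\beta)$ are in $M$;
\item an \emph{$\sL$-embedding} if it is cardinal correct and for every language $\tau\in V_\alpha$, sentence $\varphi\in\sL(\tau)$, set $X\in V_\alpha$ of $\tau$-structures and $B\in j(X)$,
$$B^j\models\varphi\quad\text{if and only if}\quad B\in j(\{A\in X\mid A\models\varphi\}).$$
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:extension}
Suppose that $\sL$ is a regular logic extending $\cL(I)$ and $\alpha$ is a $\beth$-fixed point. Then every $\sL$-elementary extension of $(V_\alpha,\in,c_x)_{x\in V_\alpha}$ is well-founded, and collapsing it yields an $\sL$-embedding $j:V_\alpha\to M$.
\end{lemma}
\begin{proof}
Let $N$ be such an extension. It satisfies the $\cL(I)$-sentence asserting that if $a<b$ are ordinals and $b$ is a cardinal, then $a$ and $b$ have different numbers of predecessors. The next observation is due to Goldberg \cite[Theorem 10.1]{GO}. Send each ordinal $a$ of $N$ to the true cardinality of the set of predecessors of $\aleph_a^N$. This map is strictly increasing, so the ordinals of $N$ are well-ordered. Since every element of $N$ has a rank, $N$ is well-founded. Collapsing gives a cardinal correct $j:V_\alpha\to M$.

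Fix $\tau$, $\varphi$ and $X$ as in Definition~\ref{def:embedding}, and let $Y=\{A\in X\mid A\models\varphi\}$. By regularity, there is a formula $\varphi^*(x)$ saying that $\varphi$ holds in the universe of the structure $x$ when each $s\in\tau$ is interpreted as $x$ interprets $c_s$. The sentence
$$\forall x\in c_X\,(x\in c_Y\leftrightarrow\varphi^*(x))$$
is true in $V_\alpha$, and so it is true in $M$. There it says that for $B\in j(X)$, we have $B\in j(Y)$ exactly when $B^j\models\varphi$.
\end{proof}

For finitely generated logics, it is enough to check finitely many conditions.

\begin{lemma}\label{lem:syntax}
Suppose that $\sL$ is finitely generated from $\cL_{\eta,\eta}$ and quantifiers $Q_1,\ldots,Q_n$, and that
$$j:(V_\alpha,\in,Q_i\cap V_\alpha)_{i\leq n}\to(M,\in,Q_i\cap M)_{i\leq n}$$
is elementary and cardinal correct. Assume also the following.
\begin{enumerate}
\item If $\eta=\mu^+$, then $\mu<\alpha$, $j$ fixes every ordinal $\xi\leq\mu$, and $M$ contains every function from $\mu$ into an element of $M$.
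\item If $\sL$ has second-order quantifiers, then $M$ contains all subsets of its elements.
\end{enumerate}
Then $j$ is an $\sL$-embedding. In particular, every cardinal correct embedding is an $\cL(I)$-embedding and an $\cL(Q^{WF})$-embedding.
\end{lemma}
\begin{proof}
Satisfaction for $\sL$ is definable in $(V_\alpha,\in,Q_i\cap V_\alpha)_{i\leq n}$ by the usual recursion. Carried out in $M$, this recursion gives true satisfaction, because $M$ has all the relevant assignments and relations and evaluates each $Q_i$ correctly. A sentence $\varphi\in\sL(\tau)$ is a labeled tree of size less than $\eta$. So $j(\varphi)$ is just $\varphi$ with every symbol $s$ replaced by $j(s)$, and the required equivalence follows by elementarity.

For the last assertion, note that equicardinality and well-foundedness are absolute to $V_\alpha$ and to $M$.
\end{proof}

\begin{theorem}\label{th:characterization}
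Suppose that $\sL$ is a regular logic extending $\cL(I)$. The following are equivalent for an infinite cardinal $\delta$.
\begin{enumerate}
\item $\SULS(\sL)$ exists and is at most $\delta$.
\item For all cardinals $\rho\geq\delta$ and $\theta$, there is an $\sL$-embedding $j:V_{\rho^*}\to M$ with $j(\rho)>\theta$.
\end{enumerate}
If $\sL$ is finitely generated, then we can add:
\begin{enumerate}
\item[(3)] $\ULS(\sL)$ exists and is at most $\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Observe first that if $j:V_{\rho^*}\to M$ and $|M|>\theta^*$, then $j(\rho)>\theta$. Indeed, $M$ is not contained in $V_{\theta^*}$, so $\theta^*\in M$, and $M$ sees that $\theta^*$ is a $\beth$-fixed point. But by elementarity, $M$ has no $\beth$-fixed points above $j(\rho)$. So $j(\rho)\geq\theta^*$. Together with Lemma~\ref{lem:extension}, this shows that (1) implies (2).

Assume (2), and let $A$ be a structure whose universe is a cardinal $\rho\geq\delta$. Add constants for all its elements and shrink the language, so that $A\in V_{\rho^*}$. Given $\theta$, take $j$ as in (2). Applying Definition~\ref{def:embedding} with $X=\{A\}$, we see that $j(A)^j$ satisfies the $\sL$-elementary diagram of $A$. Its size is $j(\rho)>\theta$. This proves (1), and (1) clearly implies (3).

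Finally, assume (3), with $\sL$ generated as in Lemma~\ref{lem:syntax}. If $\eta=\mu^+$, then a single sentence characterizes $(\mu,\in)$ up to isomorphism, so $\delta>\mu$. Fix $\rho\geq\delta$ and $\theta$. As in \cite[Section 4]{GO}, we use a truth predicate. Expand $(V_{\rho^*},\in)$ by a constant for $\emptyset$, the pairing function, predicates for the $Q_i\cap V_{\rho^*}$, and a first-order truth predicate $\Tr$ for $\in$ and these predicates. We code formulas and tuples using $\emptyset$ and pairing. If $\eta=\mu^+$, add also a constant for each $\xi\leq\mu$. The expansion satisfies the conjunction $\Phi$ of the following $\sL$-sentences:
\begin{enumerate}
\item[(a)] the finitely many sentences used in Lemma~\ref{lem:extension} to get well-foundedness and cardinal correctness, and the definitions of $\emptyset$ and of pairing;
\item[(b)] for each $i$, the predicate for $Q_i$ holds of exactly the structures in $Q_i$;
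\item[(c)] Tarski's clauses for $\Tr$, with enough set theory to code syntax;
\item[(d)] if $\eta=\mu^+$, the constant for each $\xi\leq\mu$ is an ordinal of order type $\xi$, and every $\mu$-sequence of elements of a set is a set;
\item[(e)] if $\sL$ has second-order quantifiers, every subcollection of a set is a set.
\end{enumerate}
By (3), there is a superstructure of size greater than $\theta^*$ satisfying $\Phi$. By (a), we can collapse it to a transitive cardinal correct $M$. The resulting map $j$ from $V_{\rho^*}$ to $M$ preserves $\emptyset$, pairs and $\Tr$. So by (c), it is elementary for $\in$ and the predicates for the $Q_i$. By (b), (d) and (e), Lemma~\ref{lem:syntax} applies. Thus, $j$ is an $\sL$-embedding, and $j(\rho)>\theta$ by our first observation.
\end{proof}

\section{Generalized compactness}\label{sec:compactness}

In this section, we show that an $\sL$-embedding that moves a cardinal $\lambda$ gives compactness for theories of size $\lambda$. The covering argument is Ketonen's \cite{Ketonen}, and the use of cardinal correctness to obtain discontinuity at successors appears in \cite{GoldbergNote}. For related results on abstract logics, see \cite{MS} and \cite{Lipparini}.

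\begin{lemma}\label{lem:cover}
Suppose that $j:V_\alpha\to M$ is cardinal correct and $\lambda<\alpha$ is an infinite cardinal with $j(\lambda)>\lambda$. Let $\varepsilon=\sup j[\lambda^+]$.
\begin{enumerate}
\item $\varepsilon<j(\lambda^+)$.
\item If $D\in M$ is cofinal in $\varepsilon$, then there is $h:\lambda^+\to\lambda^+$ with $j[\lambda^+]\subseteq j(h)[D]$.
\item There is $d\in M$ with $j[\lambda]\subseteq d\subseteq j(\lambda)$ and $|d|^M<j(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By cardinal correctness, $j(\lambda^+)=j(\lambda)^+$ is a regular cardinal greater than $\lambda^+$. This gives (1).

For (2), choose an increasing sequence $\la\beta_\xi\mid\xi<\lambda^+\ra$ in $\lambda^+$ such that $D$ meets each interval $(j(\beta_\xi),j(\beta_{\xi+1})]$. Let $h$ have the constant value $\xi$ on $(\beta_\xi,\beta_{\xi+1}]$. Then $j(h)$ has the constant value $j(\xi)$ on $(j(\beta_\xi),j(\beta_{\xi+1})]$, so $j(\xi)\in j(h)[D]$.

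For (3), note that $\cf^M(\varepsilon)\leq j(\lambda)$ by (1). If the inequality is strict, apply (2) to a set $D$ of order type $\cf^M(\varepsilon)$, and let $d=j(h)[D]\cap j(\lambda)$. Otherwise, $\cf(j(\lambda))=\cf(\varepsilon)=\lambda^+$ in $V$. Then $j[\lambda]$ is bounded in $j(\lambda)$, and we let $d=\sup j[\lambda]$.
\end{proof}

Let $\lambda$ be an infinite cardinal. A \emph{counterexample of length $\lambda$} for $\sL$ consists of a language $\tau$, an unsatisfiable sequence $\la\varphi_\xi\mid\xi<\lambda\ra$ of $\sL(\tau)$-sentences, and a family $\vec A=\la A_a\mid a\in[\lambda]^{<\lambda}\ra$ of $\tau$-structures such that $A_a\models\varphi_\xi$ for all $\xi\in a$. If an infinite cardinal $\delta$ is not a strong compactness cardinal for $\sL$, then there is a counterexample of length at least $\delta$. To see this, take a theory of least size among the unsatisfiable theories all of whose subsets of size less than $\delta$ are satisfiable.

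\begin{theorem}\label{th:fixed}
Suppose that $j:V_\alpha\to M$ is an $\sL$-embedding and that $\sL$ has a counterexample of length $\lambda$ with $\tau,\vec A\in V_\alpha$. Then $j(\lambda)=\lambda$.
\end{theorem}
\begin{proof}
Suppose that $j(\lambda)>\lambda$, and take $d$ as in Lemma~\ref{lem:cover}(3). Then $d$ is in the domain of $j(\vec A)$, so we can let $B=j(\vec A)(d)$. Let $X$ be the range of $\vec A$, and let $Y_\xi=\{A\in X\mid A\models\varphi_\xi\}$. For each $\xi<\lambda$, we have $A_a\in Y_\xi$ whenever $\xi\in a$. Since $j(\xi)\in d$, elementarity gives $B\in j(Y_\xi)$. Thus, $B^j$ satisfies every $\varphi_\xi$, which is a contradiction.
\end{proof}

We will also need the Singular Cardinal Hypothesis on a tail, in the following form:
\begin{equation}\tag{$*_\delta$}
\mu^\lambda\leq\mu^+\quad\text{for all cardinals $\lambda\geq\delta$ and $\mu\geq2^\lambda$.}
\end{equation}
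The next proof is Solovay's argument \cite{Solovay}, which Bagaria and Magidor adapted to $\omega_1$-strongly compact cardinals \cite{BM}. It uses Silver's theorem \cite[Lemma 8.14]{Jech}: if $\mu$ is singular of uncountable cofinality, $\nu^{\cf(\mu)}<\mu$ for all $\nu<\mu$, and $\nu^\omega=\nu^+$ for all sufficiently large cardinals $\nu<\mu$ of countable cofinality, then $\mu^{\cf(\mu)}=\mu^+$.

\begin{lemma}\label{lem:SCH}
If $\sL$ is a regular logic extending $\cL(I)$ and $\SULS(\sL)=\delta$, then $(*_\delta)$ holds.
\end{lemma}
\begin{proof}
Fix $\lambda\geq\delta$. We argue by induction on $\mu\geq2^\lambda$. The case $\mu=2^\lambda$ is clear, and successor steps follow from Hausdorff's formula. So let $\mu>2^\lambda$ be a limit cardinal. By induction, $\nu^\lambda<\mu$ for all $\nu<\mu$. Hence $\mu^\lambda=\mu$ if $\cf(\mu)>\lambda$, and $\mu^\lambda=\mu^{\cf(\mu)}$ otherwise. By Silver's theorem, it remains to show that $\mu^\omega\leq\mu^+$ when $\cf(\mu)=\omega$.

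For each limit $\zeta<\mu^+$, fix a cofinal $D_\zeta\subseteq\zeta$ of size less than $\mu$. By Theorem~\ref{th:characterization}, there is a cardinal correct $j:V_{\mu^*}\to M$ with $j(\mu)>\mu$. Let $\varepsilon=\sup j[\mu^+]$, and apply Lemma~\ref{lem:cover} to $j(\vec D)_\varepsilon$ to get a function $h$. If $a\subseteq\mu^+$ is countable, then $j(a)=j[a]\subseteq j(h)[j(\vec D)_\varepsilon]$. So by elementarity, $a\subseteq h[D_\zeta]$ for some $\zeta<\mu^+$. Each $h[D_\zeta]$ has fewer than $\mu$-many countable subsets, and so $\mu^\omega\leq\mu^+$.
\end{proof}

\section{Countably closed cardinal correct embeddings}\label{sec:closure}

In this section, we prove that correctness about cardinals turns countable closure into supercompactness. For functions $f$ and $g$ on $\omega$, we write $f<^*g$ if $f(n)<g(n)$ for almost all $n$, that is, for all but finitely many. A \emph{double successor} is a cardinal of the form $\nu^{++}$. Cofinalities without a superscript are computed in $V$.

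\begin{theorem}\label{th:closure}
Suppose that $j:V_\alpha\to M$ is cardinal correct and countably closed, and that $(*_\delta)$ holds for some infinite $\delta<\alpha$. Then $V_\beta\in M$ and $j\rest V_\beta\in M$ for every $\beta<\alpha$.
\end{theorem}
\begin{proof}
It suffices to show that $j[\lambda]\in M$ for every cardinal $\lambda$ with $\delta\leq\lambda<\alpha$. Indeed, if $e$ maps such a $\lambda$ onto $V_\beta$, then $j[V_\beta]=j(e)[j[\lambda]]$ is in $M$. Its transitive collapse is $V_\beta$, and the inverse of the collapse is $j\rest V_\beta$.

Fix $\lambda$. Let $\theta=2^\lambda$, and for $\xi<\lambda$ and $n<\omega$, let
$$\nu_{\xi,n}=\theta^{+(\lambda\cdot n+\xi+2)}.$$
These are double successors with supremum $\gamma=\theta^{+\lambda\cdot\omega}$, and $\gamma^+<\alpha$. Let $P_n=\prod_{\xi<\lambda}\nu_{\xi,n}$ and $P=\prod_{\xi<\lambda,\,n<\omega}\nu_{\xi,n}$. For $f,g\in P$, write $f\ll g$ if there is $m$ such that $f(\xi,n)<g(\xi,n)$ for all $\xi<\lambda$ and all $n\geq m$.

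A subset of $P$ of size less than $\gamma$ has a $\ll$-upper bound, obtained by taking pointwise suprema for large $n$. Since $\cf(\gamma)=\omega$, so does a subset of size $\gamma$. By $(*_\delta)$, we have $|P|\leq\gamma^\lambda\leq\gamma^+$. We can therefore build a $\ll$-increasing sequence $\vec f=\la f_\zeta\mid\zeta<\gamma^+\ra$ that is cofinal in $P$.

Let $\varepsilon=\sup j[\gamma^+]$, and note that $\varepsilon\leq j(\gamma^+)$ is an element of $M$. For $x<j(\lambda)$ and $\zeta<\varepsilon$, define $F^x_\zeta:\omega\to j(\gamma)$ by
$$F^x_\zeta(n)=j(\vec f\,)_\zeta(x,n).$$
The whole array is in $M$, and for each $x$, the sequence $\la F^x_\zeta\mid\zeta<\varepsilon\ra$ is $<^*$-increasing by elementarity. Say that $g:\omega\to j(\gamma)$ is an \emph{exact bound for $x$} if
\begin{itemize}
\item $F^x_\zeta<^*g$ for all $\zeta<\varepsilon$, and
\item whenever $u<^*g$, where $u:\omega\to j(\gamma)$, there is $\zeta<\varepsilon$ with $u<^*F^x_\zeta$.
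\end{itemize}
By countable closure, this notion is absolute between $M$ and $V$. Two exact bounds $g$ and $g'$ for $x$ agree almost everywhere. For if $g(n)<g'(n)$ on an infinite set, then the function equal to $g$ on that set and to $0$ elsewhere would be $<^*g'$, and hence $<^*g$.

We will show that
\begin{equation}\label{eq:range}
\begin{split}
j[\lambda]=\{x<j(\lambda)\mid{}&\text{$x$ has an exact bound $g$ such that}\\
&\text{$\cf^M(g(n))$ is a double successor for almost all $n$}\}.
\end{split}
\end{equation}
The right-hand side is definable in $M$, so this will finish the proof. For $x<j(\lambda)$, define in $V$
$$\chi_x(n)=\sup\{j(h)(x)\mid h\in P_n\}.$$
The supremum is not attained, since we can add $1$ to $h$. By countable closure, $\chi_x\in M$.

\medskip
\noindent\emph{Claim 1. The function $\chi_x$ is an exact bound for $x$.}

\smallskip
Given $\zeta<\varepsilon$, choose $\zeta'<\gamma^+$ with $\zeta<j(\zeta')$. Then $F^x_\zeta<^*F^x_{j(\zeta')}$, and
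$$F^x_{j(\zeta')}(n)=j(f_{\zeta'})(x,n)<\chi_x(n)$$
for all $n$. Next, suppose that $u<^*\chi_x$. Choose $h_n\in P_n$ such that $u(n)<j(h_n)(x)$ for almost all $n$, and let $h(\xi,n)=h_n(\xi)$. There is $\zeta<\gamma^+$ with $h\ll f_\zeta$. For large $n$, we then have $u(n)<j(h_n)(x)<j(f_\zeta)(x,n)$. So $u<^*F^x_{j(\zeta)}$.

\medskip
\noindent\emph{Claim 2. If $x\notin j[\lambda]$, then $\cf^M(\chi_x(n))$ is not a double successor for any $n$.}

\smallskip
Let $\xi_0\leq\lambda$ be least such that $x<j(\xi_0)$. Since $x\notin j[\lambda]$, the ordinal $\xi_0$ is a limit. So $\mu=\sup_{\xi<\xi_0}\nu_{\xi,n}$ is a limit cardinal above $\theta$. The value $j(h)(x)$ depends only on $h\rest\xi_0$, and therefore
$$\cf(\chi_x(n))\leq\mu^\lambda\leq\mu^+.$$
Now suppose that $H\subseteq P_n$ has size less than $\mu$. Choose $\xi_1<\xi_0$ with $|H|<\nu_{\xi_1,n}$. There is $h^*\in P_n$ with $h(\xi)\leq h^*(\xi)$ for all $h\in H$ and $\xi\geq\xi_1$. Since $x\geq j(\xi_1)$, we get $j(h)(x)\leq j(h^*)(x)<\chi_x(n)$ for all $h\in H$. This shows that $\cf(\chi_x(n))\geq\mu$.

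Thus, $\cf(\chi_x(n))$ is $\mu$ or $\mu^+$, and neither is a double successor. If $\cf^M(\chi_x(n))$ were a double successor, then it would be regular in $V$, and so it would equal $\cf(\chi_x(n))$.

\medskip
\noindent\emph{Claim 3. If $x=j(\xi)$, then $\cf^M(\chi_x(n))=\nu_{\xi,n}$ for almost all $n$.}

\smallskip
Here $\chi_x(n)=\sup j[\nu_{\xi,n}]$. Let $t_n=\cf^M(\chi_x(n))$ and $t=\cf^M(\varepsilon)$. These are cardinals of $M$, and hence of $V$, and
$$\cf(t_n)=\nu_{\xi,n},\qquad\cf(t)=\gamma^+.$$
In particular, the $t_n$ are distinct and $t_n\geq\nu_{\xi,n}$. Let $\mu=\limsup_nt_n$. Then $\mu\geq\gamma$ is a cardinal of cofinality $\omega$, and $t_n<\mu$ for almost all $n$. Let us show that $t=\mu^+$.

In $M$, the product $\prod_n\chi_x(n)$ has a $<^*$-cofinal subset of size at most $(\mu^\omega)^M$. By Claim 1, we can choose for each $u$ in this subset some $\zeta_u<\varepsilon$ with $u<^*F^x_{\zeta_u}$. Every $F^x_\zeta$ is $<^*$ some such $u$, so the $\zeta_u$ are cofinal in $\varepsilon$. Using cardinal correctness and $(*_\delta)$, we get
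$$t\leq(\mu^\omega)^M\leq\mu^\omega\leq\mu^+.$$

Suppose that $t<\mu$. Then $S=\{n\mid t<t_n\}$ is infinite. Let $D\in M$ be cofinal in $\varepsilon$ of order type $t$. For $n\in S$, let
$$u(n)=\sup\{F^x_\zeta(n)\mid\zeta\in D\text{ and }F^x_\zeta(n)<\chi_x(n)\},$$
and let $u(n)=0$ otherwise. These suprema are computed in $M$, so $u(n)<\chi_x(n)$ for all $n$. By Claim 1, $u<^*F^x_\zeta$ for some $\zeta\in D$. But $F^x_\zeta<^*\chi_x$, so $F^x_\zeta(n)\leq u(n)$ for almost all $n\in S$. This contradiction shows that $t\geq\mu$. Also, $t\neq\mu$ because their cofinalities differ. So $t=\mu^+$.

It follows that $t$ is regular in $V$. Hence $\mu^+=t=\cf(t)=\gamma^+$, and so $\mu=\gamma$. Thus, $\theta<t_n<\gamma$ for almost all $n$. A limit cardinal between $\theta$ and $\gamma$ has the form $\theta^{+\beta}$ for a limit ordinal $\beta<\lambda\cdot\omega<\theta$. It is singular in $M$, because $M$ has the same cardinals as $V$. So for almost all $n$, the $M$-regular cardinal $t_n$ is a successor cardinal, and then $t_n=\cf(t_n)=\nu_{\xi,n}$.

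\medskip
Since exact bounds are unique up to finite differences, the three claims give~\eqref{eq:range}.
\end{proof}

\begin{corollary}\label{cor:moves}
Under the hypotheses of Theorem~\ref{th:closure}, if $j$ has a critical point $\kappa$, then $j(\beta)>\beta$ whenever $\kappa\leq\beta<\alpha$.
\end{corollary}
\begin{proof}
If $j(\beta)=\beta$, then $j(V_{\beta+2})=V_{\beta+2}^M=V_{\beta+2}$ by Theorem~\ref{th:closure}. So $j$ restricts to a nontrivial elementary embedding of $V_{\beta+2}$ into itself. By Kunen's theorem \cite[Corollary 23.14]{Kanamori}, there is no such embedding.
\end{proof}

\section{Logics extending $\cL(I,C)$}\label{sec:main}

In this section, we prove Theorem~\ref{th:main}. The quantifier $C$ is used only in the next lemma.

\begin{lemma}\label{lem:C}
If $\sL$ extends $\cL(I,C)$, then every $\sL$-embedding is countably closed.
\end{lemma}
\begin{proof}
Let $j:V_\alpha\to M$ be an $\sL$-embedding, and let $\beta<\alpha$. The structure $A=(V_{\beta+1},\in,P)$, where $P=\beta$, satisfies $Cxy\,P(x)\,(x\in y)$. Hence so does $j(A)^j$. This means that every countable subset of $j(\beta)$ is contained in a countable set $y\in M$. By cardinal correctness, $y$ is countable in $M$. Since $j$ fixes every function from $\omega$ to $\omega$, all these functions are in $M$. So all functions from $\omega$ to $y$ are in $M$.
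\end{proof}

\begin{theorem}\label{th:equal}
Suppose that $\sL$ is a regular logic extending $\cL(I,C)$. If $\SULS(\sL)=\delta$, then $\delta$ is a strong compactness cardinal for $\sL$.
\end{theorem}
\begin{proof}
If not, then there is a counterexample $\tau$, $\la\varphi_\xi\mid\xi<\lambda\ra$, $\vec A$ of length $\lambda\geq\delta$. Let $\rho\geq\lambda$ be the least cardinal such that for every $a\in[\lambda]^{<\lambda}$, the theory $\{\varphi_\xi\mid\xi\in a\}$ has a model of size at most $\rho$. We can assume that the universe of each $A_a$ is a cardinal $\leq\rho$.

Shrink the language with respect to the structures $A_a$. Models of the translated sentences give models of the original ones, and the $A_a$ still serve as witnesses. So we still have a counterexample, and $\rho$ is unchanged. Thus, we can assume that $\tau,\vec A\in V_{\rho^*}$.

By Theorem~\ref{th:characterization}, there is an $\sL$-embedding $j:V_{\rho^*}\to M$ with $j(\rho)>\rho$. By Lemmas~\ref{lem:SCH} and~\ref{lem:C}, it satisfies the hypotheses of Theorem~\ref{th:closure}. Theorem~\ref{th:fixed} gives $j(\lambda)=\lambda$, and so $\crit(j)>\lambda$ by Corollary~\ref{cor:moves}.

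Let $X$ be the set of all $\tau$-structures whose universe is a cardinal $\leq\rho$, and let $Y_\xi=\{A\in X\mid A\models\varphi_\xi\}$. Since $\crit(j)>\lambda$, we have
$$j(\la Y_\xi\mid\xi<\lambda\ra)=\la j(Y_\xi)\mid\xi<\lambda\ra.$$
So by elementarity, $M$ satisfies that $j(\rho)$ is the least cardinal $\rho'\geq\lambda$ with the following property:
\begin{quote}
for every $a\in[\lambda]^{<\lambda}$, some $B\in j(X)$ of size at most $\rho'$ belongs to $j(Y_\xi)$ for all $\xi\in a$.
\end{quote}

We check that $\rho$ already has this property in $M$. Fix $a\in([\lambda]^{<\lambda})^M$. By Theorem~\ref{th:closure}, both $A_a$ and $j\rest\tau$ are in $M$. So $M$ can form a $j(\tau)$-structure $B$ on the universe of $A_a$ by interpreting each $j(s)$ as $A_a$ interprets $s$, and the remaining symbols arbitrarily. Then $B\in j(X)$ has size at most $\rho$, and $B^j=A_a$. Since $j$ is an $\sL$-embedding, $B\in j(Y_\xi)$ for all $\xi\in a$. Thus, $j(\rho)\leq\rho$, which contradicts the choice of $j$.
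\end{proof}

\begin{theorem}\label{th:supercompact}
Suppose that $\sL$ is a regular logic extending $\cL(I,C)$ and $\comp(\sL)=\delta$. Then $\delta$ is the least cardinal that is the critical point of $\sL$-embeddings with arbitrarily large domains, and $\delta$ is supercompact.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:equal}, $\SULS(\sL)=\delta$. So by Lemmas~\ref{lem:SCH} and~\ref{lem:C}, the results of Section~\ref{sec:closure} apply to every $\sL$-embedding $j:V_\alpha\to M$ with $\alpha>\delta$.

Suppose that $\kappa$ is the critical point of $\sL$-embeddings with arbitrarily large domains. By Corollary~\ref{cor:moves} and Theorem~\ref{th:fixed}, $\sL$ has no counterexample of length at least $\kappa$. So $\kappa$ is a strong compactness cardinal for $\sL$, and $\kappa\geq\delta$. It follows that there is $\alpha_0$ such that no $\sL$-embedding $j:V_\alpha\to M$ with $\alpha>\alpha_0$ has critical point below $\delta$.

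Fix a cardinal $\lambda\geq\delta$ and a $\beth$-fixed point $\alpha$ above $\alpha_0$ and $\lambda$. Consider the $\sL$-elementary diagram of $V_\alpha$, together with sentences saying that $\lambda^+$-many new constants denote distinct elements of $c_\delta$. Each subset of this theory of size less than $\delta$ holds in an expansion of $V_\alpha$, so the theory has a model. By Lemma~\ref{lem:extension}, we get an $\sL$-embedding $j:V_\alpha\to M$ with $j(\delta)>\lambda$, and its critical point must be $\delta$. By Theorem~\ref{th:closure}, $j[\lambda]\in M$. Thus,
$$\{Z\subseteq P_\delta(\lambda)\mid j[\lambda]\in j(Z)\}$$
is a normal fine $\delta$-complete ultrafilter on $P_\delta(\lambda)$.
\end{proof}

Together with Theorem~\ref{th:characterization}, these results prove Theorem~\ref{th:main}.

\begin{corollary}\label{cor:equivalent}
Suppose that $\sL$ is a finitely generated logic extending $\cL(I,C)$. The following are equivalent for a cardinal $\kappa$, and imply that $\kappa$ is supercompact.
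\begin{enumerate}
\item $\kappa=\ULS(\sL)$.
\item $\kappa=\SULS(\sL)$.
\item $\kappa=\comp(\sL)$.
\end{enumerate}
\end{corollary}

An $\cL^2$-embedding sends each $V_\beta$ to the true $V_{j(\beta)}$, and every $j:V_\alpha\to V_{\alpha'}$ is an $\cL^2$-embedding. So for second-order logic, the cardinal described in Theorem~\ref{th:supercompact} is the least extendible cardinal, as in Theorem~\ref{th:known}.

It was shown in \cite[Theorem 10.7]{GO} that a strong compactness cardinal $\delta$ for $\cL_{\delta,\delta}(I)$ is cardinal correct extendible and strongly compact. We can now say more.

\begin{corollary}
If $\delta$ is regular and uncountable and $\SULS(\cL_{\delta,\delta}(I))=\delta$, then $\delta$ is supercompact. In particular, this holds if $\delta$ is a strong compactness cardinal for $\cL_{\delta,\delta}(I)$.
\end{corollary}
\begin{proof}
The logic is regular and extends $\cL(I,C)$, so Theorem~\ref{th:main} applies. It characterizes each $(\mu,\in)$ with $\mu<\delta$ up to isomorphism, so its strong $\ULS$ number is never below $\delta$.
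\end{proof}

Let us check that two of the hypotheses of Theorem~\ref{th:main} cannot be omitted. The quantifier $I$ is needed: for uncountable $\kappa$, the logic $\cL_{\kappa,\kappa}$ expresses $C$, and it is consistent that $\SULS(\cL_{\kappa,\kappa})=\kappa$ while $\kappa$ is not strongly compact \cite[Section 8]{GO}.

Finite generation is needed for the assertion about $\ULS(\sL)$. Suppose that $\eta$ is the least inaccessible limit of extendible cardinals, and let $\sL=\cL^2_{\eta,\eta}$. Every $\sL$-sentence belongs to $\cL^2_{\kappa,\kappa}$ for some extendible $\kappa<\eta$, and $\kappa$ is a strong compactness cardinal for that logic \cite{Magidor}. It follows that $\ULS(\sL)=\eta$. But $\eta$ is not Mahlo, so Theorem~\ref{th:main} shows that it is not $\SULS(\sL)$.

\section{The logic $\cL(I)$}\label{sec:LI}

In this section, we drop the quantifier $C$ and prove Theorem~\ref{th:mainI}. Its third item is part of Theorem~\ref{th:characterization}. The next proof borrows the use of countable cofinality from \cite[Theorem 11.2]{GO}.

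\begin{theorem}\label{th:existence}
Suppose that $\sL$ is a regular logic extending $\cL(I)$. If $\SULS(\sL)$ exists, then $\sL$ has a strong compactness cardinal.
\end{theorem}
\begin{proof}
Otherwise, $\sL$ has counterexamples of arbitrarily large length. Choose counterexamples of lengths $\SULS(\sL)\leq\lambda_0<\lambda_1<\cdots$ such that the language and the structures of the $n$-th one form an element of $V_{\lambda_{n+1}}$. Let $\rho=\sup_n\lambda_n$. By Theorem~\ref{th:characterization}, there is an $\sL$-embedding $j:V_{\rho^*}\to M$ with $j(\rho)>\rho$. By Theorem~\ref{th:fixed}, $j$ fixes every $\lambda_n$. But then $j(\rho)=\sup_nj(\lambda_n)=\rho$, a contradiction.
\end{proof}

Recall that $\delta$ is \emph{$\omega_1$-strongly compact} if every $\delta$-complete filter extends to a countably complete ultrafilter. By a theorem of Magidor, this holds exactly when $\delta$ is a strong compactness cardinal for $\cL(Q^{WF})$ \cite[Theorem 5.4]{GO}.

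\begin{theorem}
Suppose that $\sL$ is a regular logic extending $\cL(I)$. If $\SULS(\sL)=\delta$, then $\delta$ is $\omega_1$-strongly compact.
\end{theorem}
\begin{proof}
Otherwise, $\cL(Q^{WF})$ has a counterexample of length $\lambda\geq\delta$. It uses at most $\lambda$-many symbols. The logic $\cL(Q^{WF})$ satisfies the downward L\"owenheim-Skolem Theorem, since we can close a substructure under witnesses to existential quantifiers and to ill-foundedness. So we can assume that $\tau,\vec A\in V_{\lambda^*}$. By Theorem~\ref{th:characterization}, there is a cardinal correct $j:V_{\lambda^*}\to M$ with $j(\lambda)>\lambda$. It is an $\cL(Q^{WF})$-embedding by Lemma~\ref{lem:syntax}, and this contradicts Theorem~\ref{th:fixed}.
\end{proof}

Following \cite[Section 9]{GO}, a cardinal $\kappa\leq\delta$ is \emph{cardinal correct extendible pushing up $\delta$} if every $V_\beta$ with $\beta>\delta$ has an elementary embedding $j$ into a transitive cardinal correct model with $\crit(j)=\kappa$ and $j(\delta)>\beta$. When $\kappa=\delta$, we just say that $\kappa$ is \emph{cardinal correct extendible}.

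\begin{theorem}\label{th:cce}
The following are equivalent for a cardinal $\delta$.
\begin{enumerate}
\item $\delta$ is a strong compactness cardinal for $\cL(I)$.
\item Some $\kappa\leq\delta$ is cardinal correct extendible pushing up $\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (1) implies (2) is \cite[Corollary 10.3]{GO}. Assume (2), and suppose that $\cL(I)$ has a counterexample of length $\lambda\geq\delta$. Choose a $\beth$-fixed point $\alpha>\lambda$ with $\tau,\vec A\in V_\alpha$, and a cardinal correct $j:V_\alpha\to M$ with $j(\delta)>\alpha$. Then $j$ is an $\cL(I)$-embedding by Lemma~\ref{lem:syntax}, and $j(\lambda)\geq j(\delta)>\lambda$. This contradicts Theorem~\ref{th:fixed}.
\end{proof}

Goldberg, Osinski and Poveda showed that the least cardinal correct extendible cardinal can be the least strongly compact cardinal \cite{GOP}. By Theorem~\ref{th:cce}, in their model the least strongly compact cardinal is a strong compactness cardinal for $\cL(I)$.

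\begin{corollary}
If one of $\ULS(\cL(I))$, $\SULS(\cL(I))$ and $\comp(\cL(I))$ exists, then all three do, and
$$\ULS(\cL(I))=\SULS(\cL(I))\leq\comp(\cL(I)).$$
\end{corollary}

By Theorem~\ref{th:cce}, the remaining inequality is the subject of \cite[Question 11.5]{GO}, and we leave it open.

\begin{question}
Is $\ULS(\cL(I))=\comp(\cL(I))$? More generally, does Theorem~\ref{th:main} hold without the quantifier $C$?
\end{question}

The proof of Theorem~\ref{th:equal} shows that if the two cardinals differ, then the embedding produced there is cardinal correct but not countably closed. So it would suffice to remove countable closure from Theorem~\ref{th:closure}. By Corollary~\ref{cor:moves}, doing so would also show that if $(*_\delta)$ holds for some $\delta$, then there is no nontrivial elementary embedding of $V$ into an inner model with the same cardinals. Caicedo asked whether such an embedding can exist \cite{Caicedo}, and Goldberg ruled it out assuming a proper class of strongly compact cardinals \cite{GoldbergUltimate}. We do not know how to rule it out from $(*_\delta)$ alone.

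\begin{thebibliography}{99}

\bibitem{BM} J.~Bagaria and M.~Magidor, \emph{On $\omega_1$-strongly compact cardinals}, J. Symb. Log. 79 (2014), 266--278.

\bibitem{BF} J.~Barwise and S.~Feferman (eds.), \emph{Model-Theoretic Logics}, Springer, 1985.

\bibitem{BO} W.~Boney and J.~Osinski, \emph{Model-theoretic characterizations of large cardinals (Re)${}^2$visited}, arXiv:2505.15574.

\bibitem{Caicedo} A.~E.~Caicedo, \emph{Cardinal preserving elementary embeddings}, Logic Colloquium 2007, Cambridge University Press, 2010.

\bibitem{GKV} L.~Galeotti, Y.~Khomskii and J.~V\"a\"an\"anen, \emph{Bounded symbiosis and upwards reflection}, arXiv:2007.14718.

\bibitem{GO} V.~Gitman and J.~Osinski, \emph{Upward L\"owenheim-Skolem-Tarski numbers for abstract logics}, arXiv:2404.12269. Numbering refers to the arXiv version.

\bibitem{GoldbergNote} G.~Goldberg, \emph{A note on cardinal preserving embeddings}, arXiv:2103.00072.

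\bibitem{GoldbergUltimate} G.~Goldberg, \emph{Some combinatorial properties of Ultimate $L$ and $V$}, arXiv:2007.04812.

\bibitem{GOP} G.~Goldberg, J.~Osinski and A.~Poveda, \emph{On the optimality of the HOD dichotomy}, arXiv:2411.03558.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kanamori} A.~Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{Ketonen} J.~Ketonen, \emph{Strong compactness and other cardinal sins}, Ann. Math. Logic 5 (1972), 47--76.

\bibitem{Lipparini} P.~Lipparini, \emph{The compactness spectrum of abstract logics, large cardinals and combinatorial principles}, Boll. Un. Mat. Ital. B (7) 4 (1990), 875--903.

\bibitem{Magidor} M.~Magidor, \emph{On the role of supercompact and extendible cardinals in logic}, Israel J. Math. 10 (1971), 147--157.

\bibitem{MS} J.~A.~Makowsky and S.~Shelah, \emph{Positive results in abstract model theory: a theory of compact logics}, Ann. Pure Appl. Logic 25 (1983), 263--299.

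\bibitem{Solovay} R.~M.~Solovay, \emph{Strongly compact cardinals and the GCH}, Proceedings of the Tarski Symposium, Amer. Math. Soc., 1974, 365--372.

\bibitem{Zapletal} J.~Zapletal, \emph{A new proof of Kunen's inconsistency}, Proc. Amer. Math. Soc. 124 (1996), 2203--2204.

\end{thebibliography}

\end{document}
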